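\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\lf}{lf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Pairwise collisions of fat points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $h$ fat points collide in affine $n$-space, their flat limit
contains the limit of each pair of them. We show that a general
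collision is the union of these $\binom h2$ schemes exactly when certain
powers of linear forms have only Koszul syzygies, and in that case we
write down its ideal. For double points this proves a conjecture of
Galuppi. For points of fixed multiplicity $m\ge3$, with $n$ large and
$h=\lfloor n^\gamma\rfloor$ for a nonintegral $\gamma>0$, we prove that
the limit has multiplicity $m+\lfloor\gamma\rfloor$ and that it is the
union of the pairwise limits if and only if $\gamma<m-1$. The proof
specializes the linear forms along a hypergraph. For the same values of
$n$, $m$ and $h$, it shows that general fat points have the Hilbert
function conjectured by Iarrobino.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field is $\C$, and $n,h\ge2$. The \emph{fat point}
$ma$ is the scheme defined by the $m$th power of the maximal ideal of the
point $a$. The \emph{multiplicity} of a finite scheme supported at $a$ is
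the largest $m$ for which it contains $ma$.

Let $\sigma_1,\ldots,\sigma_h$ be holomorphic arcs in $V=\C^n$ with
$\sigma_i(0)=0$, whose \emph{velocities} $a_i=\sigma_i'(0)$ are distinct.
Given positive integers $m_1,\ldots,m_h$, the schemes
\[
Z_t=m_1\sigma_1(t)\cup\cdots\cup m_h\sigma_h(t),\qquad t\ne0,
\]
have a flat limit $Z_0$ supported at the origin, called their
\emph{collision}. A statement holds for a \emph{general} collision if it
holds whenever the velocities lie in some dense Zariski open subset of
$V^h$. In this paper we give a closed formula for the ideal of $Z_0$ and
a criterion for its validity (Theorem \ref{criterion}). We decide exactly
when it holds for general double points (Theorem \ref{double}), which
settles a conjecture of Galuppi (Corollary \ref{galuppi}). We then prove
it for large numbers of points of any multiplicity (Theorems \ref{many}
and \ref{unequal}).

Evain used collisions to compute dimensions of linear systems of plane
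curves \cite{Ev}, and planar collisions were studied further by Ciliberto
and Miranda \cite{CM} and by Nesci \cite{Ne}. Galuppi and Mella
determined the collisions of $n+1$ and $n+2$ double points in their
classification of generically identifiable forms \cite{GM}; see
\cite{GO} for applications to secant varieties. The problem of describing
$Z_0$ for all $n$ and $m_i$ is posed by Galuppi in \cite{Ga}. He
expresses the multiplicity of $Z_0$ in terms of linear systems and treats
a number of cases, mainly of low dimension or multiplicity.

For $h>n$ general double points whose collision has multiplicity three,
Galuppi conjectured that $Z_0$ is the union of the subschemes of length
four, supported at the origin, of the $\binom h2$ lines $\C(a_i-a_l)$.
The case $(n,h)=(4,7)$, which he computed, has to be set aside. He
verified the conjecture for small values of $h-n$. The difficulty is that
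for $h\ge n+3$ the directions of these lines impose dependent conditions
on cubics.

For higher multiplicities, even the Hilbert function of $h$ general fat
points is unknown in most cases. It is predicted by Iarrobino's version
\cite{Ia} of Fr\"oberg's conjecture \cite{Fr}. Results in arbitrary
dimension include those of Chandler \cite{Ch} and of Brambilla,
Dumitrescu and Postinghel \cite{BDP}; in a fixed degree, the latter allow
a number of points linear in $n$. The method of Nenashev \cite{Nen} and of
Blomenhofer and Casarotti \cite{BC} allows many more points, in degrees
where no Koszul relation occurs. The description of $Z_0$ requires the
degrees where such relations do occur.

\subsection{Summary of Results}

\ \\

\noindent\textit{The pairwise ideal}

Let $P=\bigoplus_jP_j$ be the ring of polynomial functions on $V$, and
let $\fm$ be the ideal of the origin. Define $J=\bigoplus_j J_j$ by
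$J_j=0$ for $j<\max_i m_i$, and otherwise by
\begin{equation}\label{J}
J_j=\{f\in P_j:\operatorname{ord}_{a_i-a_l}f\ge m_i+m_l-j
\ \text{ for all } i<l\}.
\end{equation}
This is the ideal of the union of the collisions of the $\binom h2$ pairs
(Lemma \ref{two}). We call the collision \emph{pairwise} if $I_{Z_0}=J$.
A collision with affinely independent velocities is pairwise, whatever
the multiplicities (Proposition \ref{few}).

\bigskip

\noindent\textit{Double points}

\begin{theorem*}[\ref{double}, \ref{galuppi}]
A general collision of $h$ double points in $\C^n$ is pairwise if and
only if $h\le(n+2)(n+3)/6$ and $(n,h)\ne(4,7)$. In particular, Galuppi's
conjecture is true.
\end{theorem*}

Our criterion reduces this statement to the Alexander--Hirschowitz
theorem for cubics.

\bigskip

\noindent\textit{Higher multiplicities and Hilbert functions}

\begin{theorem*}[\ref{few}, \ref{many}, \ref{fail}]
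For each $m\ge3$ there is $c_m>0$ such that a general collision of $h$
points of multiplicity $m$ in $\C^n$ is pairwise if
\[
h\le\max\Big\{n+1,\Big(\frac{n+1}{4m}\Big)^2\Big\},
\]
or if $\binom{n+r}{r}\le h\le c_mn^{r+1}$ for some $1\le r\le m-2$. It is
not pairwise if $h\ge\binom{n+m-1}{m-1}$.
\end{theorem*}

Thus the largest $h$ for which \eqref{J} is the ideal of a general
collision has order exactly $n^{m-1}$. In the analogous range for every
$r\ge1$, we compute the Hilbert functions of $Z_0$ and of $h$ general fat
points. Theorem \ref{unequal} treats unequal multiplicities. These
results rest on a vanishing theorem for Koszul homology (Theorem
\ref{hyper}).

For $m\ge3$ we do not cover all $h$. For each integer $r\ge2$, an
interval of values of $h$ between two constant multiples of $n^r$ is left
open. Example \ref{triple} gives its size for triple points.

\section{The ideal of a collision}\label{ideal}

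In this section we express $Z_0$ in terms of the scheme
\[
Y=m_1a_1\cup\cdots\cup m_ha_h\subset V
\]
supported at the velocities. Up to translation and scaling, the
velocities form the screen of the collision in the sense of \cite{FM}. We
write $\delta$ for the common length of $Y$ and $Z_0$, and put
$Y_{il}=m_ia_i\cup m_la_l$.

\subsection{Leading forms}

Let $\lf(Y)$ be the homogeneous ideal spanned by the top degree parts of
the elements of $I_Y$. Then
\begin{equation}\label{diff}
\dim\lf(Y)_j=\dim(I_Y\cap P_{\le j})-\dim(I_Y\cap P_{\le j-1}),
\end{equation}
so $\lf(Y)$ has colength $\delta$. The next proposition is a form of the
homothety argument of \cite{Ev}.

\begin{proposition}\label{leading}
If the velocities are general, or if $h=2$, then $I_{Z_0}=\lf(Y)$.
\end{proposition}

\begin{proof}
Let $Y_t$ be the union of the fat points of multiplicities $m_i$ at the
points $\sigma_i(t)/t$. These points are holomorphic in $t$, and $Y_0=Y$.
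The conditions imposed by $Y_t$ on $P_{\le j}$ form a matrix holomorphic
in $t$, whose rank is constant near $t=0$. Indeed, for general velocities
the rank at $t=0$ is maximal for every $j$; this is a finite list of open
conditions, since the rank is always $\delta$ when $j\ge\delta-1$. For
$h=2$, all the $Y_t$ are affinely equivalent.

Hence any $f\in I_Y$ of degree $j$ extends to a holomorphic family
$f_t\in I_{Y_t}\cap P_{\le j}$. The polynomial $t^jf_t(x/t)$ is
holomorphic in $t$ and vanishes on $Z_t$ for $t\ne0$. Its value at $t=0$
is the top degree part of $f$. Thus $\lf(Y)\subset I_{Z_0}$, and both
ideals have colength $\delta$.
\end{proof}

\begin{lemma}\label{two}
We have $J=\bigcap_{i<l}\lf(Y_{il})$. For every collision,
$I_{Z_0}\subset J$.
\end{lemma}

\begin{proof}
Translation does not change leading forms. To compute $\lf(Y_{il})$ we
may therefore take coordinates $(x,y)\in\C\times\C^{n-1}$ with $a_l=0$
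and $a_i=(1,0)$. Writing $c_+=\max(c,0)$, we have
\[
I_{Y_{il}}=\bigoplus_\beta y^\beta\,x^{(m_l-|\beta|)_+}
(x-1)^{(m_i-|\beta|)_+}\,\C[x].
\]
So $\lf(Y_{il})$ is spanned by the monomials $x^\alpha y^\beta$ with
$\alpha\ge(m_l-|\beta|)_++(m_i-|\beta|)_+$. In terms of the degree
$j=\alpha+|\beta|$, this inequality says that $j\ge\max(m_i,m_l)$ and
$|\beta|\ge m_i+m_l-j$. The first assertion follows. The second follows
from Proposition \ref{leading} for $h=2$, since flat limits preserve
inclusions.
\end{proof}

\subsection{A criterion for a collision to be pairwise}

Put $N=n+1$. Let $R=\Sym(\C z\oplus V)$, a polynomial ring in $N$
variables, and let $\ell_i=z+a_i\in R_1$. Up to scalars, general
velocities give general linear forms $\ell_i$.

A \emph{syzygy of degree $j$} of forms $f_1,\ldots,f_h\in R$ is a formal
sum $\sum g_i\theta_i$ with $g_i\in R_{j-\deg f_i}$ and $\sum g_if_i=0$.
It is \emph{Koszul} if it is an $R$-linear combination of the syzygies
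$f_i\theta_l-f_l\theta_i$.

\begin{theorem}\label{criterion}
Consider the condition
\begin{itemize}
\item[$(*)$] for every $j\ge\max_im_i$, all syzygies of degree $j$ of
$\ell_1^{\,j-m_1+1},\ldots,\ell_h^{\,j-m_h+1}$ are Koszul.
\end{itemize}
Every collision satisfying $(*)$ is pairwise. A general collision is
pairwise if and only if it satisfies $(*)$.
\end{theorem}

Before proving the theorem, we set up a dual description of $\lf(Y)$.
Let $E_i$ be the space of linear functionals on $P$ spanned by the
derivatives of order less than $m_i$ at $a_i$, so that
$E=\bigoplus E_i$ is the dual of $P/I_Y$. For $j\ge-1$ put
\[
\Lambda_j=\{\lambda\in E:\lambda(P_{\le j})=0\},\qquad
\Lambda_j^{il}=\Lambda_j\cap(E_i\oplus E_l).
\]
These spaces decrease with $j$, and $\Lambda_j=0$ for $j\ge\delta-1$. The
following two lemmas are standard. The first underlies the interpolation
scheme of de Boor and Ron \cite{dBR}, and the second is due to Emsalem
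and Iarrobino \cite{EI}.

\begin{lemma}\label{dual}
Restriction to $P_j$ identifies $\Lambda_{j-1}/\Lambda_j$ with the
annihilator $\lf(Y)_j^\perp\subset P_j^*$.
\end{lemma}

\begin{proof}
If $\lambda\in\Lambda_{j-1}$, and $f\in I_Y$ has top part $f_j\in P_j$,
then $\lambda(f_j)=\lambda(f)=0$. This gives an injection
$\Lambda_{j-1}/\Lambda_j\to\lf(Y)_j^\perp$. Since
$\dim\Lambda_j=\delta-\dim P_{\le j}+\dim(I_Y\cap P_{\le j})$, the two
spaces have the same dimension by \eqref{diff}.
\end{proof}

\begin{lemma}\label{apolar}
Identify $P_{\le j}^*$ with $R_j$ so that evaluation at $a\in V$
corresponds to $(z+a)^j$. The restriction map $E_i\to R_j$ is surjective
if $j<m_i$. If $j\ge m_i$, it is injective with image
$\ell_i^{\,j-m_i+1}R_{m_i-1}$.
\end{lemma}

\begin{proof}
Differentiating $(z+a)^j$ at $a=a_i$ shows that the image is the sum of
the spaces $\ell_i^{\,j-k}\Sym^kV$ for $k\le\min(j,m_i-1)$. Now use
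$R_1=\C\ell_i\oplus V$ and $\dim E_i=\dim R_{m_i-1}$.
\end{proof}

For $j\ge\max m_i$, it follows that $\Lambda_j$ is the space of syzygies
appearing in $(*)$, and that
\begin{equation}\label{hf}
\dim(I_Y\cap P_{\le j})=
\dim\big(R/(\ell_1^{\,j-m_1+1},\ldots,\ell_h^{\,j-m_h+1})\big)_j.
\end{equation}
In particular, \emph{if there are no nonzero syzygies in $(*)$ for one
value of $j$, then there are none for larger values}. We will use this
several times.

\begin{proof}[Proof of Theorem \ref{criterion}]
We show that $(*)$ is equivalent to $\lf(Y)=J$. This suffices. Indeed, if
$\lf(Y)=J$ then $J$ has colength $\delta$, so the inclusion
$I_{Z_0}\subset J$ is an equality. The converse for general velocities
comes from Proposition \ref{leading}.

Put $\Lambda_j'=\sum_{i<l}\Lambda_j^{il}$. By Lemma \ref{two}, and Lemma
\ref{dual} applied to each $Y_{il}$, the annihilator of $J_j$ is the
image of $\Lambda_{j-1}'$ in $P_j^*$. Hence $\lf(Y)=J$ if and only if
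\[
\Lambda_{j-1}=\Lambda_{j-1}'+\Lambda_j\qquad\text{for all }j\ge0.
\]
Since $\Lambda_j'\subset\Lambda_{j-1}'$ and $\Lambda_j=0$ for large $j$,
descending induction shows that this holds if and only if
$\Lambda_j=\Lambda_j'$ for all $j\ge-1$.

If $j<m_i$ for some $i$, this equality is automatic. For let
$\lambda=\sum\lambda_l\in\Lambda_j$, with $\lambda_l\in E_l$. By Lemma
\ref{apolar}, for each $l\ne i$ there is $\mu_l\in E_i$ with
$\lambda_l+\mu_l\in\Lambda_j^{il}$. Subtracting these elements from
$\lambda$ leaves an element of $\Lambda_j\cap E_i\subset\Lambda_j'$.

If $j\ge\max m_i$, then $\Lambda_j^{il}$ consists of the syzygies
involving only the $i$th and $l$th forms. These two forms are coprime, so
their syzygies are the multiples of their Koszul syzygy. Thus
$\Lambda_j'$ is exactly the space of Koszul syzygies in $\Lambda_j$.
\end{proof}

\section{Double points and small configurations}

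In this section we apply Theorem \ref{criterion} in the cases where the
syzygies can be read off from classical results.

\subsection{Galuppi's conjecture}

We use the cubic case of the theorem of Alexander and Hirschowitz
\cite{AH}; see also \cite{BO}. It states that $h$ general double points
of $\bP^n$ impose exactly $\min\{h(n+1),\binom{n+3}{3}\}$ conditions on
cubics, unless $(n,h)=(4,7)$, when they impose fewer.

\begin{theorem}\label{double}
A general collision of $h$ double points in $\C^n$ is pairwise if and
only if $h\le(n+2)(n+3)/6$ and $(n,h)\ne(4,7)$.
\end{theorem}

\begin{proof}
We check $(*)$. For $j=2$ it concerns the linear forms $\ell_i$
themselves. If $h\le N$ they form a regular sequence, and if $h\ge N$ then
Lemma \ref{span}(1) applies. So $(*)$ holds for $j=2$.

For $j=3$ it concerns the squares $\ell_i^2$, whose Koszul syzygies begin
in degree $4$. The condition is therefore $\Lambda_3=0$, and this implies
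the condition for all $j>3$. Finally, $\Lambda_3=0$ says that the double
points impose independent conditions on cubics. This is the case exactly
when $h(n+1)\le\binom{n+3}3$ and $(n,h)\ne(4,7)$.
\end{proof}

\begin{corollary}\label{galuppi}
Suppose that $n+1\le h\le(n+2)(n+3)/6$ and $(n,h)\ne(4,7)$. Then a
general collision of $h$ double points is the union of the subschemes of
length four, supported at the origin, of the lines $\C(a_i-a_l)$. The
points $[a_i-a_l]\in\bP^{n-1}$ impose exactly
\[
\binom h2-\binom{h-n-1}{2}
\]
conditions on cubics. Apart from $(4,7)$, these pairs $(n,h)$ include all
those for which the collision has multiplicity three.
\end{corollary}

\begin{proof}
Let $I$ be the homogeneous ideal of the points $[a_i-a_l]$. The union in
the statement has ideal $I+\fm^4$, which agrees with $J$ in degrees at
least $3$. Suppose that a quadratic form vanishes at every $a_i-a_l$. Its
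bilinear form then vanishes on all pairs $(a_i-a_1,a_l-a_1)$, and these
vectors span $V$. So $I_2=0$, and both ideals are zero in degrees at most
$2$. By Theorem \ref{double}, $I_{Z_0}=J=I+\fm^4$. Comparing colengths
gives
\[
\dim P_3/I_3=h(n+1)-\binom{n+2}2=\binom h2-\binom{h-n-1}2.
\]

By Proposition \ref{leading}, the multiplicity of $Z_0$ is the least
degree of a nonzero element of $I_Y$. If it is three, then $h\ge n+1$,
since otherwise $Y$ lies in a double hyperplane. Moreover
$h(n+1)<\binom{n+3}3$ or $(n,h)=(4,7)$, since $Y$ lies on a cubic.
\end{proof}

\subsection{At most $n+2$ points}

\begin{proposition}\label{few}
\ \begin{enumerate}
\item A collision with affinely independent velocities is pairwise.
\item For $m\ge2$, a general collision of $n+2$ points of multiplicity
$m$ is pairwise if and only if $2m\le n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) the $\ell_i$ are linearly independent, so their powers form a
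regular sequence and $(*)$ holds.

In (2) we may take the linear forms to be the variables
$y_1,\ldots,y_N$ and their sum $\ell$. Put $e=j-m+1$,
$A=R/(y_1^e,\ldots,y_N^e)$ and $\rho=N(e-1)$. The syzygies of degree $j$
modulo the Koszul ones are the kernel of
$\ell^e:A_{m-1}\to A_{m-1+e}$. This map has maximal rank, and the Hilbert
function of $A$ is supported on $[0,\rho]$, symmetric, and strictly
increasing on $[0,\rho/2]$; see \cite{St,RRR}. Hence $(*)$ fails exactly
when
\[
m-1\le N(e-1)<2(m-1)+e
\]
for some $e\ge2$. If $2m\le N$, the second inequality never holds. If
$2m>N$, take the least $e$ satisfying the first. The second is then clear
for $e=2$, and for $e\ge3$ it follows from
$m-1>N(e-2)\ge N(e-1)/2$.
\end{proof}

\section{Koszul homology of powers of linear forms}

In this section we show that, in a fixed degree, powers of general linear
forms behave like a regular sequence even when they far outnumber the
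variables.

\subsection{Regularity in a given degree}

Let $K$ be the Koszul complex of forms $f_1,\ldots,f_h\in R$. It is the
exterior algebra over $R$ on symbols $\theta_i$ of degree $\deg f_i$,
with $d\theta_i=f_i$. We say that the $f_i$ are \emph{regular in degree
$j$} if $H_p(K)_j=0$ for all $p\ge1$. This is a Zariski open condition on
the $f_i$, and it implies that all syzygies of degree $j$ are Koszul. If
it holds and the $f_i$ all have degree $e$, then taking the Euler
characteristic gives
\begin{equation}\label{euler}
\dim\big(R/(f_1,\ldots,f_h)\big)_j=
\sum_{0\le k\le j/e}(-1)^k\binom hk\binom{n+j-ke}{n}.
\end{equation}

\begin{theorem}\label{hyper}
Let $b,s,j$ be positive integers with $bs\le N$, and let
$S_1,\ldots,S_h$ be nonempty subsets of $\{1,\ldots,b\}$, not necessarily
distinct. Suppose that for every $\Omega\subset\{1,\ldots,b\}$ with
$|\Omega|\le j$ and every $\alpha\in\Omega$, at most $s$ indices $i$
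satisfy $\alpha\in S_i\subset\Omega$. Then for general linear forms
$\ell_i$, the powers
\[
\ell_1^{|S_1|},\ldots,\ell_h^{|S_h|}
\]
are regular in degree $j$. If all $|S_i|\ge2$, the ideal that they
generate does not contain $R_j$.
\end{theorem}

\subsection{Specialization along a hypergraph}

We place the linear forms on coordinate subspaces prescribed by the
$S_i$. Specialization to several linear subspaces at once is also the
method by which Brambilla and Ottaviani treat double points on cubics
\cite{BO}. Here we combine it with two filtrations of the Koszul complex,
which reduce the theorem to a statement about a single linear form.

\begin{proof}[Proof of Theorem \ref{hyper}]
It suffices to find one choice of the $\ell_i$ with the stated
properties, because regularity is open and determines $\dim H_0(K)_j$.
Write $R_1=V_1\oplus\cdots\oplus V_b$ with $\dim V_\alpha\ge s$. For each
$\alpha$, choose vectors $x_{i\alpha}\in V_\alpha$, indexed by the $i$
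with $\alpha\in S_i$, so that any $s$ or fewer of them are linearly
independent. Put
\[
\ell_i=\sum_{\alpha\in S_i}x_{i\alpha},\qquad e_i=|S_i|,
\]
and let $K$ be the Koszul complex of the $\ell_i^{e_i}$.

\smallskip
\noindent\emph{The first filtration.}
The decomposition of $R_1$ grades $R$ by $\Z^b$. For a nonzero
multihomogeneous $g\in R$, define the \emph{support} of
$g\,\theta_{i_1}\cdots\theta_{i_p}$ to be
\[
\{\alpha:\deg_\alpha g>0\}\cup S_{i_1}\cup\cdots\cup S_{i_p}.
\]
The differential does not enlarge supports. So the elements with support
contained in $\Omega$ span a subcomplex $K(\Omega)$. Filtering $K$ by the
cardinality of the support, we obtain as associated graded complex the
direct sum of the complexes
\[
C(\Omega)=K(\Omega)\Big/\sum_{\Omega'\subsetneq\Omega}K(\Omega').
\]
Since $\deg\theta_i=|S_i|$, an element of degree $j$ has support of
cardinality at most $j$. Thus $C(\Omega)_j=0$ for $|\Omega|>j$. It is
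enough to prove that $H_p(C(\Omega))=0$ for $p\ge1$ and $|\Omega|\le j$.

\smallskip
\noindent\emph{The second filtration.}
Fix such an $\Omega$, and let $i$ range from now on over the indices with
$S_i\subset\Omega$. By hypothesis, the corresponding vectors
$x_{i\alpha}$ are linearly independent. Complete them to bases of the
$V_\alpha$, $\alpha\in\Omega$, and let $y$ denote the list of added
vectors. Then
\[
K(\Omega)=\C[y]\otimes\bigotimes_iM_i,\qquad
M_i=\big(A_i\theta_i\xrightarrow{\ \ell_i^{e_i}\ }A_i\big),
\]
where $A_i=\C[x_{i\alpha}:\alpha\in S_i]$ and the tensor products are over
$\C$.

Each monomial in $M_i$ has a support $T_i\subset S_i$, which equals $S_i$
if the monomial involves $\theta_i$. The support of a monomial
$y^\beta\otimes\bigotimes_i\mu_i$ of $K(\Omega)$ is the union of the
supports of its factors, and the monomials with support $\Omega$ form a
basis of $C(\Omega)$. The differential fixes $\beta$ and does not enlarge
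any $T_i$. Filter $C(\Omega)$ by $\sum_i|T_i|$. The associated graded
complex is a direct sum of complexes
\[
y^\beta\otimes\bigotimes_iM_i^{T_i},
\]
where $M_i^T$ is the subquotient of $M_i$ spanned by the monomials with
support exactly $T$.

If $T\ne S_i$, then $M_i^T$ lies in homological degree zero. If $T=S_i$,
it is the complex
\[
A_i\theta_i\longrightarrow
\Big(\prod_{\alpha\in S_i}x_{i\alpha}\Big)A_i
\]
which sends $g\theta_i$ to the sum of those terms of $\ell_i^{e_i}g$ that
involve all $e_i$ variables. This map is injective by Lemma \ref{cauchy}.
So every $M_i^T$ has homology only in degree zero. By the K\"unneth
formula the same is true of their tensor products, and hence of
$C(\Omega)$. This proves regularity in degree $j$.

It also follows that $\dim H_0(K)_j=\sum_\Omega\dim H_0(C(\Omega))_j$. If
all $|S_i|\ge2$, the term with $\Omega=\{1\}$ is $\dim\Sym^jV_1>0$, which
proves the last assertion.
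\end{proof}

\section{Collisions of many points}

In this section we apply Theorem \ref{hyper} to two kinds of hypergraphs:
arbitrary families of $e$-element sets, and lines over a finite field.

\subsection{Equal multiplicities}

Suppose that all multiplicities are equal to $m\ge2$. Condition $(*)$
then concerns the powers $\ell_i^e$ in degree $j=e+m-1$, for $e\ge1$.

\begin{defn}\label{adm}
For $r\ge1$, put
\[
e_*=\max(m,r+1),\qquad s=\binom{e_*+m-2}{m-1},\qquad
b=\lfloor N/s\rfloor.
\]
We call $h$ \emph{admissible of order $r$} if $h\ge\binom{n+r}{r}$ and
one of the following holds:
\begin{enumerate}
\item[(a)] $h\le\binom{b}{r+1}$;
\item[(b)] $r=1$ and $h\le(N/4m)^2$.
\end{enumerate}
\end{defn}

For fixed $m$ and $r$, the bound in (a) is asymptotic to a positive
multiple of $n^{r+1}$.

\begin{theorem}\label{many}
Let $h$ be admissible of order $r$, and let $Z_0$ be a general collision
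of $h$ points of multiplicity $m$.
\begin{enumerate}
\item The space of forms of degree $j$ on $\bP^n$ with $h$ general points
of multiplicity at least $m$ has dimension $F(j)$, where $F(j)=0$ for
$j<m+r$, and for $j\ge m+r$
\[
F(j)=\sum_{0\le k\le j/e}(-1)^k\binom hk\binom{n+j-ke}{n},
\qquad e=j-m+1.
\]
\item The scheme $Z_0$ has multiplicity $m+r$, and
$\dim(I_{Z_0})_j=F(j)-F(j-1)$.
\item If $r\le\max(1,m-2)$, then $Z_0$ is pairwise.
\item If $r\ge m-1$, then
$\fm^{m+r+1}\subset I_{Z_0}\subset\fm^{m+r}$.
\end{enumerate}
\end{theorem}

The values in (1) are those predicted in \cite{Ia}. To prove the theorem,
we first establish a lemma.

\begin{lemma}\label{range}
Let $h$ be admissible of order $r$, let $r<e\le e_*$, and put $j=e+m-1$.
Then the $e$th powers of $h$ general linear forms are regular in degree
$j$, and their ideal does not contain $R_j$.
\end{lemma}

\begin{proof}
In case (a), we claim that $h\le\binom be$. This is the hypothesis if
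$e=r+1$. Otherwise $r+1<e\le m$ and $s=\binom{2m-2}{m-1}\ge m$. From
\[
\frac{(bs)^r}{r!}\le\frac{N^r}{r!}\le h\le\frac{b^{r+1}}{(r+1)!}
\]
we get $b\ge(r+1)s^r\ge2m$. Hence $\binom b{r+1}\le\binom be$, as
claimed. Now take any distinct $e$-element subsets $S_1,\ldots,S_h$ of
$\{1,\ldots,b\}$. Within a set of at most $j$ elements, at most
$\binom{j-1}{e-1}=\binom{e+m-2}{m-1}\le s$ of them contain a given
element. So Theorem \ref{hyper} applies.

In case (b) we have $2\le e\le m$, and $N\le h\le(N/4m)^2$ gives
$N\ge16m^2$. By Bertrand's postulate there is a prime $p$ with
$N/4m\le p\le N/2m$. Then $p>e$ and $h\le p^2$. Let
$S_1,\ldots,S_h\subset\{1,\ldots,e\}\times\F_p$ be the graphs of distinct
functions $\alpha\mapsto u\alpha+v$, with $u,v\in\F_p$. Two of these sets
share at most one element. Within a set of at most $j$ elements, at most
$(j-1)/(e-1)$ of them therefore contain a given element. Theorem
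\ref{hyper} applies because
\[
ep\cdot\frac{j-1}{e-1}=p\Big(e+m-1+\frac{m-1}{e-1}\Big)\le2mp\le N.
\]
Here the expression in parentheses is convex in $e$, and equals $2m$ at
both $e=2$ and $e=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
The $e$th powers of all linear forms span $R_e$. For $e\le r$ we have
$h\ge\dim R_e$, so the general powers $\ell_i^e$ already span it. By
\eqref{hf}, $I_Y$ has no nonzero element of degree less than $m+r$. For
$r<e\le e_*$, the formula in (1) follows from \eqref{hf}, \eqref{euler}
and Lemma \ref{range}.

For $e=e_*\ge m$ we have $j<2e$. There is then no nonzero Koszul syzygy
of degree $j$, so $\Lambda_j=0$. Consequently
\begin{equation}\label{vanish}
\Lambda_j=0\qquad\text{for all }j\ge e_*+m-1.
\end{equation}
In these degrees the fat points impose independent conditions, and the
sum $F(j)$ has just the two terms
$\binom{n+j}n-h\binom{n+m-1}n$. This proves (1).

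Lemma \ref{range} with $e=r+1$ gives $F(m+r)>0$. So (2) follows from
Proposition \ref{leading} and \eqref{diff}.

For (3) we check $(*)$ for each $e$. The case $e=1$ is Lemma
\ref{span}(1). If $2\le e\le r$, then $e\le m-2$, so $j\ge2e+1$ and Lemma
\ref{span}(2) applies. The cases $e>r$ follow from Lemma \ref{range} and
\eqref{vanish}.

In (4) we have $e_*=r+1$, so $\Lambda_{m+r}=0$ by \eqref{vanish}. By
Lemma \ref{dual}, $\lf(Y)_j=P_j$ for $j>m+r$.
\end{proof}

The restriction on $r$ in part (3) is necessary.

\begin{proposition}\label{fail}
If $m\ge3$ and $h\ge\binom{n+m-1}{m-1}$, then a general collision of $h$
points of multiplicity $m$ is not pairwise.
\end{proposition}

\begin{proof}
Take $e=m-1$, so that $j=2e$. The $\ell_i^e$ span $R_e$, and $(*)$ fails
by Lemma \ref{span}(3).
\end{proof}

\begin{corollary}\label{gamma}
Fix $m\ge2$ and a real number $\gamma>0$ which is not an integer, and let
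$h=\lfloor n^\gamma\rfloor$. For all large $n$, a general collision of
$h$ points of multiplicity $m$ has multiplicity $m+\lfloor\gamma\rfloor$.
It is pairwise if and only if $\gamma<\max(2,m-1)$.
\end{corollary}

\begin{proof}
If $\gamma<1$, Proposition \ref{few}(1) applies, and $J_m$ contains the
$m$th power of any linear function vanishing at all $a_i-a_l$. If
$\gamma>1$, then $h$ is admissible of order $\lfloor\gamma\rfloor$ for
large $n$. Now apply Theorem \ref{many}, together with Theorem
\ref{double} for $m=2$ and Proposition \ref{fail} for $m\ge3$.
\end{proof}

\begin{example}\label{triple}
Let $m=3$ and $h\ge N$. Theorem \ref{hyper} verifies $(*)$ for $j=4$ when
$h\le\binom{\lfloor N/3\rfloor}2$, and gives $\Lambda_5=0$ when
$h\le\binom{\lfloor N/6\rfloor}3$. So for large $n$ the collision is
pairwise if $h\le0.055\,n^2$. Its ideal is then spanned by the quartics
singular at all $a_i-a_l$, the quintics vanishing there, and $\fm^6$.

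On the other hand, $(*)$ for $j=4$ forces
$h\binom{n+2}2-\binom h2\le\binom{n+4}4$. Together with Proposition
\ref{fail}, this shows that for large $n$ the collision is not pairwise
if $h\ge0.092\,n^2$.
\end{example}

\subsection{Unequal multiplicities}

\begin{theorem}\label{unequal}
Suppose that all $m_i\ge2$. Let $m=\max m_i$, and let $q$ be the number
of indices with $m_i=m$. If $h\le(N/16m^2)^2$, and either $q\le N/2$ or
$q\ge N$, then a general collision is pairwise.
\end{theorem}

\begin{proof}
By Proposition \ref{few}(1) we may assume $h>N$, so that $N>256m^4$.
Choose a prime $p$ with $N/16m^2\le p\le N/8m^2$. Then $p>2m$ and
$h\le p^2$. Put $e_i=j-m_i+1$. For $j=2m-1$ we have $e_i+e_l>j$, so there
are no nonzero Koszul syzygies of this degree. It is therefore enough to
check $(*)$ for $m\le j\le2m-1$. If $j=m$ and $q\ge N$, it follows from
Lemma \ref{span}(1).

In the remaining cases, at most $N/2$ of the $e_i$ equal $1$, and all are
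less than $2m$. We apply Theorem \ref{hyper} on the set
$\{1,\ldots,2m\}\times\F_p$, with $b=2mp$. To the indices with $e_i\ge2$
assign distinct affine functions on $\F_p$, and let $S_i$ be the graph of
the $i$th function over $\{1,\ldots,e_i\}$. Two such graphs share at most
one element. For the indices with $e_i=1$ take singletons, distributed as
evenly as possible. The hypothesis on the $S_i$ then holds with
$s=j-1+\lceil N/2b\rceil$, and
\[
bs\le bj+N/2\le4m^2p+N/2\le N. \qedhere
\]
\end{proof}

\begin{remark}
Some condition on $q$ is needed. Take $n$ triple points and two double
points, and let $j=3$. Dividing by the $n$ linear forms leaves a ring
$\C[y]$, in which both squares may be rescaled to equal $y^2$. The syzygy
$y\theta_1-y\theta_2$ is not Koszul, so the collision is not pairwise.
\end{remark}

\section{Appendix}

\subsection{Multiples of a power of a linear form}

\begin{lemma}\label{cauchy}
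Let $\ell=x_1+\cdots+x_e$. Every nonzero multiple of $\ell^e$ in
$\C[x_1,\ldots,x_e]$ has a term divisible by $x_1\cdots x_e$.
\end{lemma}

\begin{proof}
Write the multiple as $f=\ell^kg$, with $k\ge e$ and $\ell\nmid g$. Then
\[
\frac{\partial^ef}{\partial x_1\cdots\partial x_e}\equiv
k(k-1)\cdots(k-e+1)\,\ell^{k-e}g\pmod{\ell^{k-e+1}}.
\]
So this derivative is nonzero. But it vanishes on every monomial which
omits a variable.
\end{proof}

\subsection{Syzygies of spanning sets of forms}

The following facts are well known. Part (2) is the first case of Green's
vanishing theorem for Veronese modules \cite{Gr}.

\begin{lemma}\label{span}
Let $f_1,\ldots,f_h$ be forms in $R$.
\begin{enumerate}
\item If the $f_i$ include a basis of $R_1$, then every syzygy of degree
greater than $\max\deg f_i$ is Koszul.
\item If the $f_i$ have degree $e$ and span $R_e$, then every syzygy of
degree $j\ge2e+1$ is Koszul.
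\item If the $f_i$ have degree $e\ge2$ and span $R_e$, then some syzygy
of degree $2e$ is not Koszul.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f_1,\ldots,f_N$ be the basis. Every coefficient of the syzygy
lies in $(f_1,\ldots,f_N)$. After subtracting Koszul syzygies, we may
therefore assume that it involves only $\theta_1,\ldots,\theta_N$. It is
then a syzygy of a regular sequence.

(2) The statement is unaffected by an invertible linear change of the
list $(f_i)$. So we may assume that the list consists of the monomials of
degree $e$ and some zeros. If $f_i=0$, then $g\theta_i$ is Koszul for
every $g$ of degree $j-e\ge e$, so we may discard the zeros. The syzygies
of degree $j$ are then spanned by the elements
\[
(w/u)\,\theta_u-(w/u')\,\theta_{u'},
\]
where $w$ is a monomial of degree $j$ and $u,u'$ are divisors of $w$ of
degree $e$. Such an element is Koszul if $uu'$ divides $w$. We can pass
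from any $u$ to any $u'$ through divisors of $w$ by exchanging one
variable at a time, so we may assume that $\operatorname{lcm}(u,u')$ has
degree $e+1$. Since $j\ge2e+1$, there is then a monomial $u''$ of degree
$e$ such that both $uu''$ and $u'u''$ divide $w$. Our element is thus a
difference of two Koszul syzygies.

(3) The map $g\theta_i\mapsto f_i\otimes g$ carries the syzygies of
degree $2e$ onto the kernel of $R_e\otimes R_e\to R_{2e}$, and it carries
Koszul syzygies to skew tensors. For two variables $x$ and $y$, the
tensor $x^e\otimes y^e-x^{e-1}y\otimes xy^{e-1}$ lies in this kernel and
is not skew.
\end{proof}

\end{document}
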